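# A first-order transition in frustrated spin-S coupled chains without a local conservation law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two antiferromagnetic Heisenberg chains with leg coupling $J'$ and diagonal coupling $J''$ are known to have a first-order ground-state transition in the rung coupling when $J'=J''$, where every rung spin is conserved. We prove that for every spin $S$, including $S=1/2$, the transition persists in a window of $J''/J'$ around one. The window widens to the whole antiferromagnetic range as $S$ grows: it suffices that the smaller coupling be at least a constant times $S^{-1/8}$ times the larger. In this regime we locate the transition line to order $1/S$ and show that the rung correlation jumps by almost the largest possible amount. No spectral gap is assumed.

---

Spin ladders describe a number of cuprate and organic magnets. With frustrating diagonal bonds they are also among the simplest systems in which two kinds of disordered ground state compete. Xian [1] showed that the spin-1/2 ladder with equal leg and diagonal couplings passes from a product of rung singlets to the ground state of the spin-1 chain through a first-order transition (see also [2,3], and [4] for higher spin). His argument uses the conservation of the total spin of each rung, which is lost as soon as the two couplings differ.

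For unequal couplings the evidence has been numerical or field-theoretical. Calculations for $S=1/2$ find a line of first-order transitions [5,6], although a dimerized phase is predicted to intervene at weak coupling [7,8]. For general $S$ a sigma-model analysis suggests a first-order line [9]. The available rigorous methods do not directly apply. Quantum Pirogov–Sinai theory [10] expands around classical configurations, and the large-spin chessboard method of [11] requires positive temperature. The recent proof of the Haldane gap [12] concerns only one of the two phases, and only on the solvable line. We know of no published proof of a first-order transition in this model at unequal couplings, for any $S$.

In this article we give such a proof for every $S$, and at large $S$ we follow the transition down to weakly coupled chains. The system has $N$ rungs, each with two spins of magnitude $S$, and the Hamiltonian is

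$$
H=\sum_{r=1}^N\Big[J\,\mathbf S_1^r\!\cdot\mathbf S_2^r+J'(\mathbf S_1^r\!\cdot\mathbf S_1^{r+1}+\mathbf S_2^r\!\cdot\mathbf S_2^{r+1})+J''(\mathbf S_1^r\!\cdot\mathbf S_2^{r+1}+\mathbf S_2^r\!\cdot\mathbf S_1^{r+1})\Big].\tag{1}
$$

The boundary conditions are periodic, $N$ is a multiple of four, and $J',J''>0$. Exchanging the two spins on every second rung interchanges $J'$ and $J''$, so we set $J'=1$ and $J''=g\in(0,1]$.

We first rewrite (1) with the rung operators $\mathbf T_r=\mathbf S_1^r+\mathbf S_2^r$ and $\mathbf D_r=\mathbf S_1^r-\mathbf S_2^r$. Up to a constant,

$$
H=\sum_r\Big[\tfrac J2\mathbf T_r^2+K\,\mathbf T_r\!\cdot\mathbf T_{r+1}+M\,\mathbf D_r\!\cdot\mathbf D_{r+1}\Big],\qquad K=\frac{1+g}2,\quad M=\frac{1-g}2 .\tag{2}
$$

Write $\mathbf T_r^2=j_r(j_r+1)$, with $0\le j_r\le2S$. Only the last term of (2) changes the $j_r$. Since $\mathbf D_r$ is a vector operator, it changes $j_r$ by at most one.

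Let $E_N$ be the lowest eigenvalue of $H$, and let $e(J)=\lim E_N/N$. By a *ground state* of the infinite ladder we mean a translation-invariant state $\omega$ with energy $e(J)$ per rung. For the Hamiltonian (1), the function $e$ is concave, and $\omega(\mathbf S_1\cdot\mathbf S_2)$ lies between its right and left derivatives. Two ground states with different rung correlations therefore force a kink in $e$, which is a first-order transition.

At $g=1$, let $J_*$ be the coupling above which the product of rung singlets is a ground state. For $S=1/2$ this is Xian's value $J_*=e_0\approx1.4015$, where $-e_0$ is the energy per site of the spin-1 chain. Our results are the following.

**(A)** *For every $S\ge1/2$ and $\epsilon>0$ there is $g_0<1$ with this property. For each $g\in[g_0,1]$, two ground states coexist at some $J_c$ with $|J_c-J_*|\le\epsilon$. The probability of a rung singlet is at most $\epsilon$ in one and at least $1-\epsilon$ in the other, and $de/dJ$ jumps by at least $1-\epsilon$.*

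**(B)** *Put $\delta=g^{-2}S^{-1/4}$. There is an absolute constant $\delta_0>0$ such that, whenever $\delta\le\delta_0$, two ground states $\omega_\pm$ coexist at a coupling*

$$
J_c=2g-\frac{2}{\pi S}\Big(1-\sqrt{1-g^2}\Big)+O(S^{-5/4}),\tag{3}
$$

*and their rung correlations are*

$$
\omega_\pm(\mathbf S_1\cdot\mathbf S_2)=\pm S^2\,[1+O(\delta)].\tag{4}
$$

Here and below, $O(\cdot)$ and $C$ involve absolute constants only, while $C_S$ may depend on $S$.

Both results follow from one criterion. Let $s$ be a function from $\{0,\dots,2S\}$ to $[-1,1]$, with largest step $\vartheta=\max_j|s(j+1)-s(j)|$. Put $s_r=s(j_r)$, and define the label $\sigma_r$ to be $+1$ if $s_r\ge0$ and $-1$ otherwise. Set

$$
u_r=\tfrac12(s_r+s_{r+1}),\qquad w_r=1-|u_r|,\qquad W=\sum_rw_r .
$$

Thus $W$ penalizes both domain walls and intermediate values of $s$.

**(C)** *There are absolute constants $\kappa_0$ and $C_0$ with this property. Suppose that $\lambda>0$, $\kappa\ge\kappa_0$ and $0<\eta\le1/48$ satisfy*

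$$
H-E_N\ge\lambda(W-\eta N)\quad\text{for all large }N,\tag{5}
$$

$$
36\,M\,S(S+1)\,(\cosh\kappa\vartheta-1)\le\eta\lambda .\tag{6}
$$

*Then some ground state has $|\omega(\sigma_0)|\ge1-\epsilon_\kappa$, where $\epsilon_\kappa=C_0e^{-\kappa/8}$.*

We prove (C) by a Peierls argument in space and imaginary time. The use of chessboard estimates for quantum spins goes back to Fröhlich and Lieb [13], and their use for first-order transitions to Kotecký and Shlosman [14]. We need two further ingredients: exponential weights of Agmon type [15], which control changes of $j_r$ in time, and a contour identity that does not require positive weights.

We begin with the exponential weights. Put $\tilde H=H-E_N$, $\tau=2\kappa/\lambda$, $W'=\sum_{r\ \rm even}w_r$ and $U=\sum_{r\ \rm even}u_r$. Consider any operator $\Phi=\sum_{r\ \rm even}\phi(u_r)$, with $\phi$ real and $\kappa$-Lipschitz.

The operator $\mathbf D_r\cdot\mathbf D_{r+1}$ has norm at most $4S(S+1)$. Split it into nine parts according to the changes of $j_r$ and $j_{r+1}$. Each part is a Fourier average of unitary conjugates of the whole, so it obeys the same norm bound. Each part changes $\Phi$ by an amount $\Delta\Phi$ with $|\Delta\Phi|\le\kappa\vartheta$. In the Hermitian part of $e^{\Phi}\tilde He^{-\Phi}$ it is multiplied by $\cosh\Delta\Phi$. Hence (6) gives

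$$
{\rm Re}\,(e^{\Phi}\tilde He^{-\Phi})\ge\tilde H-\eta\lambda N.\tag{7}
$$

For $0\le t\le\tau/2$ and any vector $\psi$, let $\psi_t=e^{\lambda tW'}e^{-t\tilde H}\psi$. By (5), (7) and $W'\le W$, we have $\frac d{dt}\ln\|\psi_t\|\le2\eta\lambda N$. A constant weight is treated in the same way, using (7) and $\tilde H\ge0$. For $\zeta\in\{0,\pm1\}$ we obtain

$$
\|e^{\kappa W'}e^{-\tau\tilde H/2}\|\le e^{2\kappa\eta N},\qquad\|e^{\zeta\kappa U}e^{-\tau\tilde H}e^{-\zeta\kappa U}\|\le e^{2\kappa\eta N}.\tag{8}
$$

Now consider a strip of two time slices,

$$
\mathcal O=e^{-\tau\tilde H/2}P_2\,e^{-\tau\tilde H}P_1\,e^{-\tau\tilde H/2},
$$

where $P_1$ and $P_2$ are projectors prescribing some of the labels. Always $\|\mathcal O\|\le1$. Divide the strip into $N/2$ cells, each consisting of the rungs $r,r+1$ with $r$ even, at both times. Call a cell *mixed* if its four labels are prescribed and are not all equal.

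Suppose first that one mixed pattern and its mirror image alternate along the whole strip. Then $\mathcal O$ is the product of

$$
e^{-\tau\tilde H/2}e^{\kappa W'},\quad P_2e^{-\kappa(W'+\zeta U)},\quad e^{\zeta\kappa U}e^{-\tau\tilde H}e^{-\zeta\kappa U},\quad P_1e^{-\kappa(W'-\zeta U)},\quad e^{\kappa W'}e^{-\tau\tilde H/2}.
$$

There are two cases.

- If the two labels differ in one slice, then $w_r\ge1/2$ in every cell of that slice. With $\zeta=0$, the norms of the second and fourth factors have product at most $e^{-\kappa N/4}$.
- Otherwise one slice is entirely positive and the other entirely negative. Take $\zeta$ equal to the label in $P_2$. Then $w_r+\zeta u_r=1$ on the range of $P_2$ and $w_r-\zeta u_r=1$ on the range of $P_1$, so the product is $e^{-\kappa N}$.

In both cases (8) and $\eta\le1/48$ give $\|\mathcal O\|\le z^{N/2}$, where $z=e^{-\kappa/4}$.

We extend this to arbitrary strips by reflection positivity. Rotate every second rung by $\pi$ about the $y$ axis. Then $\mathbf T_r\cdot\mathbf T_{r+1}$ becomes

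$$
-T^x_rT^x_{r+1}-T^z_rT^z_{r+1}-(iT^y_r)(iT^y_{r+1}),
$$

and likewise for $\mathbf D$. The matrices appearing here are real. The label projectors are also real, and the rotation leaves them unchanged. Since $K,M\ge0$, a reflection that cuts the ring into two halves between rungs brings $H$ to the form $h\otimes1+1\otimes h-\sum_ic_i\otimes c_i$, with $h$ and $c_i$ real.

Consider a trace of factors $e^{-t\tilde H}$ and label projectors. By the Trotter formula it is a limit of sums, with nonnegative coefficients, of a real trace over one half times the corresponding trace over the other half. It therefore obeys the Schwarz inequality for this reflection.

We use the chessboard theorem in the form of [16, Theorem 4.1]. It states that a cyclically invariant multilinear functional of $2n$ arguments which obeys the reflection Schwarz inequality satisfies

$$
|f(a_1,\dots,a_{2n})|\le\prod_if(a_i,\bar a_i,\dots,a_i,\bar a_i)^{1/2n},
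$$

where the bar denotes reflection. Apply it to ${\rm Tr}\,(\mathcal O^\dagger\mathcal O)^p$, with $a_i$ the list of projectors inserted on the $i$th pair of rungs. Taking the $2p$-th root and letting $p\to\infty$ gives

$$
\|\mathcal O\|\le z^{\,\text{number of mixed cells}}.\tag{9}
$$

The same bound holds for cells starting at odd $r$.

We turn to the contours. Fix a normalized ground vector $\psi_0$ of the ring, and introduce labels $\sigma_{r,k}$ at the times $k\tau$. For a product of indicators of such labels, let $P_k$ be the projector for time $k$ and define

$$
\langle\,\cdot\,\rangle=(\psi_0,\cdots P_{k+1}e^{-\tau\tilde H}P_k\cdots\psi_0).
$$

Extend this definition linearly. The functional need not be positive, but at equal times it is the ordinary expectation in $\psi_0$.

In the box $|r|,|k|\le N/4$, draw the dual edges separating unequal labels, oriented with the positive label on the left. Join them into contours, turning left whenever there is a choice. A contour is either closed or has both ends on the boundary of the box.

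Let $1_\gamma$ be the indicator that a given oriented path $\gamma$ is a contour. It is zero or a product of label indicators, because it prescribes only the labels on the two sides of each edge and one further positive label at each right turn.

Let $L$ be the length of $\gamma$. Consider two tilings by $2\times2$ cells, with lower left corners at (even, even) or at (odd, odd) sites. Every edge is internal to a cell in exactly one of them. In one tiling, therefore, at least $L/8$ cells contain an edge of $\gamma$. Each such cell has at most four completions to a mixed pattern. Since $e^{-t\tilde H}\psi_0=\psi_0$, each completed term is an expectation of a product of strip operators. For $4z\le1$, Eq. (9) then yields

$$
|\langle\sigma_{0,0}1_\gamma\rangle|\le2\,(4z)^{L/8}.\tag{10}
$$

The factor 2 comes from writing $\sigma_{0,0}$ as a difference of two indicators.

Fix $q>0$, and let $I(\gamma)$ be the number of upward crossings minus the number of downward crossings of the segment from $(0,0)$ to $(q,0)$. Summing differences of neighbouring labels gives the identity

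$$
1-\sigma_{0,0}\sigma_{q,0}=2\sum_\gamma I(\gamma)\,\sigma_{0,0}1_\gamma .\tag{11}
$$

Clearly $|I(\gamma)|\le L$. A closed contour contributes only if it winds around an end of the segment, and there are at most $CL3^L$ such contours of length $L$. An open contour contributes only if $L\ge N/4-q$, and there are at most $CqL3^L$ of these.

Choose $\kappa_0$ so that $3(4z)^{1/8}\le1/2$. By (10), the open contours give a vanishing contribution to the expectation of (11) as $N\to\infty$. The closed contours give at most

$$
C\sum_{L\ge4}L^23^L(4z)^{L/8}\le C_0e^{-\kappa/8}.
$$

The bound is uniform under translations. A limit of translation averages of $\psi_0$ is thus a ground state with $\omega(\sigma_0\sigma_q)\ge1-\epsilon_\kappa$ for every $q$.

Decompose this state into ergodic states [17], $\omega=\int\omega'\,d\varrho(\omega')$. Almost every $\omega'$ is a ground state, since the energy per rung is affine and is never below $e(J)$. Averaging over $q$ gives $\int\omega'(\sigma_0)^2\,d\varrho\ge1-\epsilon_\kappa$. Some ground state therefore has $\omega'(\sigma_0)^2\ge1-\epsilon_\kappa$, and (C) follows.

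We shall use (C) as follows. Suppose that it applies, with the same $s$ and $\kappa$, for all $J$ in an interval $[J_-,J_+]$. Let $\mathcal I_\pm$ be the set of these $J$ at which some ground state has $\pm\omega(\sigma_0)\ge1-\epsilon_\kappa$. The two sets cover the interval. They are closed, by weak-$*$ compactness and the continuity of $e$. Since the interval is connected,

$$
J_-\notin\mathcal I_-\ \text{ and }\ J_+\notin\mathcal I_+\quad\Longrightarrow\quad\mathcal I_+\cap\mathcal I_-\ne\emptyset .\tag{12}
$$

At a point of the intersection the two kinds of ground state coexist.

We next prove (A). Take $s(0)=-1$ and $s(j)=1$ for $j\ge1$, so that $W$ counts the boundaries between singlet and nonsinglet rungs. Let $H^0$ be the operator (2) at $g=1$, and let $e^0(J)\le0$ be its ground-state energy per rung. We have

$$
\|H-H^0\|\le2(1-g)S(S+1)N.\tag{13}
$$

We must show that a boundary has a positive energy in $H^0$. Let $E_n^*$ be the lowest energy of an open segment of $n$ rungs whose end rungs are not singlets, and let $\varphi$ be a corresponding eigenvector. Join $\varphi$ to its time-reversed mirror image. The product state $\Psi$ has energy $2E_n^*$ for the Hamiltonian $H'$ of the two uncoupled segments. For the joining bond $Y=\mathbf T_n\cdot\mathbf T_{n+1}$ we find

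$$
\langle Y\rangle_\Psi=-|\langle\mathbf T_n\rangle_\varphi|^2\le0,\qquad\langle Y^2\rangle_\Psi=\sum_{i,k}|\langle T_n^iT_n^k\rangle_\varphi|^2\ge\tfrac13\langle\mathbf T_n^2\rangle_\varphi^2\ge\tfrac43 .
$$

The vector $(1-\theta Y)\Psi$ also has nonsinglet ends. For $\theta>0$, its unnormalized expectation of $H'+Y-2E_n^*$ is

$$
\langle Y\rangle-2\theta\langle Y^2\rangle+\theta^2\big\langle Y^3+\tfrac12[Y,[H',Y]]\big\rangle\le-\tfrac83\theta+C_S\theta^2 .
$$

The constant is independent of $n$ and $J$, because only the two adjacent bonds enter the commutator. The norm of the vector is at most $1+\theta\|Y\|$. A small fixed $\theta$ thus gives $E_{2n}^*\le2E_n^*-c$, with $c=c(S)>0$. Repeated doubling gives

$$
E_n^*\ge ne^0+c .\tag{14}
$$

If a configuration of the conserved $j_r$ contains a singlet, $H^0$ splits into $W/2$ open segments with nonsinglet ends. If it contains none, then $W=0$. Using (14) and $e^0\le0$, we get $H^0\ge Ne^0+cW/2-o(N)$. By (13), condition (5) holds with $\lambda=c/2$ and $\eta=1/48$ when $1-g$ is small. For any fixed $\kappa$, so does (6). The required smallness does not depend on $J$.

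It remains to check the endpoints in (12). A Néel state shows that $e^0(0)<0$. Completing the squares in $H^0$ shows that $e^0=0$ for $J\ge2$. Since $e^0$ is continuous and nondecreasing, $0<J_*\le2$, with $e^0<0$ below $J_*$ and $e^0=0$ from $J_*$ on.

Put $J_\pm=J_*\pm\xi$, with $0<\xi<\min(\epsilon,J_*)$. For a ground state of $H$, let $f$ be the probability that a rung is not a singlet. By (13), its $H^0$-energy per rung is at most $e^0+C_S(1-g)$.

- At $J_-$ this energy is at least $-C_Sf$. Hence $f$ is bounded below by a positive constant, depending only on $S$ and $\xi$, once $g$ is close to 1.
- At $J_+$ it is at least $\xi f$, because $H^0(J_+)=H^0(J_*)+\frac\xi2\sum_r\mathbf T_r^2$. Hence $f\le1/2$ once $g$ is close to 1.

Choose $\kappa$ large, and then $1-g$ small. Then (12) applies and gives coexisting ground states with $f\ge1-\epsilon_\kappa/2$ and $f\le\epsilon_\kappa/2$. Their rung correlations differ by at least $1-C_S\epsilon_\kappa$. This proves (A).

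For (B) there is no approximate conservation law, and the barrier between the phases has another origin. Choose

$$
s(j)=\frac{j(j+1)}{S(2S+1)}-1,
$$

so that $\vartheta\le2/S$ and $\mathbf S_1^r\cdot\mathbf S_2^r=S(S+\frac12)s_r-\frac S2$. Completing the squares in (2) gives, up to a constant,

$$
H=\sum_r(Q_r+\mu Ss_r),\qquad\mu=(J-2g)(S+\tfrac12),\tag{15}
$$

$$
Q_r=\tfrac K2(\mathbf T_r+\mathbf T_{r+1})^2+\tfrac M2(\mathbf D_r+\mathbf D_{r+1})^2 .
$$

For classical spins, $Q_r$ vanishes when both chains are Néel ordered, at any relative angle. The classical energy therefore has no barrier at $J=2g$.

A barrier is produced by the zero-point motion, through the order-by-disorder mechanism of Shender and Henley [18]. If $y$ is the cosine of the relative angle, the zero-point energy per rung will turn out to be $SF(y)$, where

$$
F(y)=\frac2\pi\Big[\sqrt{(1+g)(1+gy)}+\sqrt{(1-g)(1-gy)}\Big].\tag{16}
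$$

We have $0\le F\le4/\pi$. The end values are $F(1)=4/\pi$ and $F(-1)=(4/\pi)\sqrt{1-g^2}$. Write them as $F(\pm1)=\bar F\pm m$, so that $m=(2/\pi)(1-\sqrt{1-g^2})$. The first square root in (16) gives $F''\le-g^2/4\pi$. Consequently

$$
F(y)\ge\bar F+my+a(1-y^2),\qquad a=\frac{g^2}{8\pi}.\tag{17}
$$

We first make this into an operator inequality:

$$
\frac1S\sum_rQ_r\ge\sum_r\big[\bar F+ms_r+a(1-s_r^2)\big]-CS^{-1/4}N .\tag{18}
$$

This is a bound of Melin type, as studied for spin systems by Deleporte [19]. We give a direct proof, since we need uniformity in $N$ and in $g$, including the degenerate point $M=0$.

For a function $\phi$ of two unit vectors $\mathbf n=(\mathbf n_1,\mathbf n_2)$, define an operator on one rung by

$$
{\rm Op}(\phi)=\int\phi(\mathbf n)\,|\mathbf n\rangle\langle\mathbf n|\,d\mathbf n .
$$

Here $|\mathbf n\rangle$ is the product of spin coherent states, and the measure is normalized by ${\rm Op}(1)=1$ [20]. This map preserves positivity, also for matrix-valued functions. It satisfies $\|{\rm Op}(\phi)\|\le\sup|\phi|$ and ${\rm Op}(\mathbf n_i)=\mathbf S_i/(S+1)$. In addition,

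$$
\|[S_i^k,{\rm Op}(\phi)]\|\le C\,{\rm Lip}(\phi),\qquad\|{\rm Op}(\phi){\rm Op}(\chi)-{\rm Op}(\phi\chi)\|\le CS^{-1/2}\sup|\phi|\,{\rm Lip}(\chi).\tag{19}
$$

The first bound follows from rotation covariance. For the second, let $\Pi$ be the projector on $L^2(d\mathbf n)$ with kernel $\langle\mathbf n|\mathbf n'\rangle$. The difference has the norm of $\Pi\phi[\chi,\Pi]\Pi$. The Schur test bounds $\|[\chi,\Pi]\|$ by $CS^{-1/2}{\rm Lip}(\chi)$, because $|\langle\mathbf n|\mathbf n'\rangle|=\prod_i\cos^{2S}(\Theta_i/2)$, where $\Theta_i$ is the angle between $\mathbf n_i$ and $\mathbf n_i'$.

Take a block of rungs $0,\dots,\ell$, with $\ell=\lceil S^{1/4}\rceil$. Introduce the six-component operators

$$
G_r=(\sqrt K\,\mathbf T_r,\sqrt M\,\mathbf D_r),\qquad Z_b=\frac{G_{b-1}+G_b}{\sqrt S}\quad(1\le b\le\ell).
$$

The sum $X$ of the squares of all $6\ell$ components of $Z$ equals $(2/S)\sum_{r=0}^{\ell-1}Q_r$.

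The spin algebra gives $[G_r^\alpha,G_r^\beta]=iS\hat A_r^{\alpha\beta}$. Here $\hat A_r$ is obtained by substituting $\mathbf n_i=\mathbf S_i^r/S$ in the real antisymmetric matrix

$$
A(\mathbf n)=\begin{pmatrix}K[\mathbf t]&\sqrt{KM}\,[\mathbf d]\\ \sqrt{KM}\,[\mathbf d]&M[\mathbf t]\end{pmatrix},
$$

with $\mathbf t=\mathbf n_1+\mathbf n_2$, $\mathbf d=\mathbf n_1-\mathbf n_2$ and $[\mathbf v]_{ik}=\sum_l\varepsilon_{ikl}v^l$.

For unit vectors, $\mathbf t$ and $\mathbf d$ are orthogonal. With $\mathbf t$ along $z$ and $\mathbf d$ along $x$, the matrix splits into two $3\times3$ blocks. Its singular values are $0$, $(K^2t^2+KMd^2)^{1/2}$ and $(M^2t^2+KMd^2)^{1/2}$, each occurring twice. Since $t^2=2(1+y)$ and $d^2=2(1-y)$ with $y=\mathbf n_1\cdot\mathbf n_2$, the trace norm is

$$
\|A\|_1=\pi F(y).\tag{20}
$$

Write $[Z_i,Z_k]=i\Omega_{ik}$, where the subscripts combine the bond and the component. The nonzero $6\times6$ blocks are

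$$
\Omega_{b,b+1}=\Omega_{b+1,b}=\hat A_b,\qquad\Omega_{bb}=\hat A_{b-1}+\hat A_b .
$$

Each entry of $\hat A_{b-1}+\hat A_b$ is a component of $Z_b/\sqrt S$ times a number of modulus at most one. This uses $M\le K\le1$.

Let $\Gamma$ be the symmetric $\ell\times\ell$ matrix whose only nonzero entries are $\Gamma_{b,b+1}=\Gamma_{b+1,b}=(-1)^b$. Telescoping shows that, for any unit vector $\psi$,

$$
\|(\Omega-\Gamma\otimes\hat A_0)_{ik}\,\psi\|\le CS^{-1/2}\ell^{1/2}\langle X\rangle_\psi^{1/2},\tag{21}
$$

and only $O(\ell)$ of these entries are nonzero. The eigenvalues of $\Gamma$ are $2\cos[\pi k/(\ell+1)]$, so $\|\Gamma\|_1=4\ell/\pi+O(1)$.

Now put $B=A(A^TA+\ell^{-2})^{-1/2}$. This is a real antisymmetric contraction, with Lipschitz constant $O(\ell)$ in $\mathbf n$, and ${\rm tr}\,B^TA\ge\|A\|_1-6/\ell$. Let $\mathcal B={\rm sgn}(\Gamma)\otimes{\rm Op}(B)$, with ${\rm Op}$ acting on rung 0. Then $\mathcal B_{ik}=-\mathcal B_{ki}$ and $1+i\mathcal B\ge0$. Therefore

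$$
0\le\sum_{i,k}Z_i(\delta_{ik}+i\mathcal B_{ik})Z_k=X-\tfrac12\sum_{i,k}\mathcal B_{ik}\Omega_{ik}+i\sum_{i,k}[Z_i,\mathcal B_{ik}]Z_k .\tag{22}
$$

Only $Z_1$ fails to commute with $\mathcal B$, and each row of ${\rm sgn}(\Gamma)$ has length at most one. By (19), the expectation of the last sum in (22) is $O(\ell S^{-1/2}\langle X\rangle^{1/2})$.

In the middle sum we replace $\Omega$ by $\Gamma\otimes\hat A_0$. By (21) the error is $O(\ell^{3/2}S^{-1/2}\langle X\rangle^{1/2})$. Since $\hat A_0=(1+1/S)\,{\rm Op}(A)$, Eq. (19) shows that the resulting sum is $\|\Gamma\|_1[{\rm Op}({\rm tr}\,B^TA)+O(S^{-1/2})]$. With (20) we arrive at

$$
\langle X\rangle\ge2\ell\,\langle{\rm Op}(F)\rangle-C-C\ell^{3/2}S^{-1/2}\langle X\rangle^{1/2}.
$$

If $\langle X\rangle\le3\ell$, the last term is $O(\ell^2S^{-1/2})=O(1)$. If $\langle X\rangle>3\ell$, then $\langle X\rangle\ge2\ell\langle{\rm Op}(F)\rangle$ already, because $F\le4/\pi$. Hence $X\ge2\ell\,{\rm Op}(F)-C$ as operators.

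Sum this over all translates of the block and divide by $2\ell$. Then apply (17), together with ${\rm Op}(y)=s_r+O(1/S)$ and ${\rm Op}(y^2)=s_r^2+O(S^{-1/2})$. This proves (18).

We next show that (18) is nearly attained at $s=\pm1$. Give each spin a sign $\varepsilon$ that alternates along its chain. The two signs on a rung are equal in the first trial state and opposite in the second.

Represent each spin by a Holstein–Primakoff boson about the direction $\varepsilon\hat z$, with number operator $\hat n$ and quadratures $x,p$, so that $x^2+p^2=2\hat n+1$. Let $P$ project on $\hat n\le2S$. The map

$$
\mathcal A\mapsto P\mathcal AP+(1-P)\langle0|\mathcal A|0\rangle
$$

is unital and completely positive. Applied at every site, it turns any boson state into a spin state. It sends

$$
S^z\mapsto\varepsilon(S-\hat nP),\qquad S^x\mapsto\sqrt S\,(x+\tilde x),\qquad S^y\mapsto\varepsilon\sqrt S\,(p+\tilde p).
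$$

Both $\tilde x(\hat n+1)^{-3/2}$ and $\tilde p(\hat n+1)^{-3/2}$ have norm at most $C/S$. This follows from $0\le1-\sqrt{(1-v)_+}\le v$ for $v\ge0$.

Take a centred Gaussian boson state whose single-site quadratures have variance at most $R=S^{1/3}$. Wick's theorem gives $\langle(\hat n+1)^k\rangle\le CR^k$ for $k\le3$. Also $S\hat n(1-P)\le\hat n^2/2$. For distinct spins $i,k$ we thus have

$$
\langle\mathbf S_i\cdot\mathbf S_k\rangle=\varepsilon_i\varepsilon_k\big[S^2-S\langle\hat n_i+\hat n_k\rangle\big]+S\langle x_ix_k+\varepsilon_i\varepsilon_kp_ip_k\rangle+O(R^2).
$$

In particular $\langle s_r\rangle=\pm1+O(R/S)$.

Put $x_\pm=(x_1\pm x_2)/\sqrt2$ on each rung, and define $p_\pm$ in the same way. Expanding the squares in $Q_r$, and using $\mathbf S_i^2=S(S+1)$, we find that $\langle Q_r\rangle/S$ equals, up to $O(R^2/S)$, the expectation of

$$
K\big[(x_+^r+x_+^{r+1})^2+(p_\pm^r-p_\pm^{r+1})^2\big]+M\big[(x_-^r+x_-^{r+1})^2+(p_\mp^r-p_\mp^{r+1})^2\big].
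$$

The upper signs belong to the first trial state.

This expression describes two independent fields, each of the form $\alpha(x^r+x^{r+1})^2+\beta(p^r-p^{r+1})^2$. The pairs $(\alpha,\beta)$ are $(K,K)$ and $(M,M)$ in the first state, and $(K,M)$ and $(M,K)$ in the second.

For each field choose the Gaussian state with $\langle|x_k|^2\rangle=\rho_k/2$ and $\langle|p_k|^2\rangle=1/(2\rho_k)$, where $1/R\le\rho_k=\rho_{-k}\le R$. The optimal choice in this range gives

$$
2\alpha\rho_k\cos^2\tfrac k2+2\beta\rho_k^{-1}\sin^2\tfrac k2\le2\sqrt{\alpha\beta}\,|\sin k|+C/R .
$$

As $N\to\infty$, the average of the first term on the right tends to $(4/\pi)\sqrt{\alpha\beta}$. The two fields together therefore have energy at most $F(\pm1)+CS^{-1/3}$ per rung.

Put $\nu=\mu+m$. Using the better of the two trial states, we obtain for the Hamiltonian (15), for $|\nu|\le1$ and large $N$,

$$
\frac{E_N}{SN}\le\bar F-|\nu|+CS^{-1/3}.\tag{23}
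$$

To verify (5) we still need the cost of a domain wall. Addition of angular momenta gives $Q_r\ge\frac14(j_r-j_{r+1})^2$. Since $\vartheta\le2/S$,

$$
S^{-5/4}Q_r\ge\frac{|j_r-j_{r+1}|}S-S^{-3/4}\ge\tfrac12|s_r-s_{r+1}|-S^{-3/4}.
$$

Use this for a fraction $S^{-1/4}$ of $\sum_rQ_r$, and use (18) for the rest. Note that $w_r\le1-s_r^2+\frac12|s_r-s_{r+1}|$ and $a\le1$. Together with (23), this gives an absolute constant $C_1>0$ such that

$$
\frac{H-E_N}S\ge\sum_r\big[\,|\nu|+\nu s_r+aw_r\big]-C_1S^{-1/4}N\qquad(|\nu|\le1).\tag{24}
$$

As $|\nu|+\nu s_r\ge0$, condition (5) holds with $\lambda=aS$ and $\eta=8\pi C_1\delta$.

Take $\kappa=8\ln(1/\delta)$, which is at most $2\ln S$. The left side of (6) is then $O(\ln^2S)$, while the right side is $C_1S^{3/4}$. Small $\delta$ implies large $S$, so all the hypotheses of (C) hold if $\delta_0$ is small enough. Moreover $\epsilon_\kappa=C_0\delta$.

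Evaluate (24) in any infinite-volume ground state, restricted to $N$ consecutive rungs. Dividing by $N$ and taking the limit gives

$$
|\nu|+\nu\,\omega(s_0)+a\,\omega(w_0)\le C_1S^{-1/4}.\tag{25}
$$

In particular,

$$
|\omega(s_0)-\omega(\sigma_0)|\le\omega(1-|s_0|)\le\omega(w_0)\le C\delta .
$$

At $\nu=\mp1$, Eq. (25) forces $\omega(\sigma_0)=\pm1+O(\delta)$. Hence (12) applies to the interval $-1\le\nu\le1$. At some $\nu_c$ there are ground states with $\omega_\pm(s_0)=\pm1+O(\delta)$, which is (4).

One of these states has $\nu_c\,\omega(s_0)\ge0$. For that state, (25) gives $|\nu_c|\le C_1S^{-1/4}$. Thus

$$
J_c=2g-\frac{m+O(S^{-1/4})}{S+\frac12},\tag{26}
$$

which is (3). This completes the proof of (B).

We finally discuss the phase diagram. By (A) and (B), for every $S$ there is $g_S<1$, with $g_S\le CS^{-1/8}$, such that a first-order transition occurs whenever

$$
g_S\le J''/J'\le1/g_S .
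$$

The transition of [1] is the point $S=1/2$, $J''=J'$ of this family. Every fixed ratio of antiferromagnetic couplings is covered once $S$ is large enough.

In the regime (B), the $1/S$ term of (3) is larger than its error by a factor of order $1/\delta$. The shift from the classical boundary $J=2g$ is therefore resolved throughout that regime. The concavity of $e$ also gives information away from $J_c$. Every ground state has rung correlation $S^2[1+O(\delta)]$ for $J<J_c$, and $-S^2[1+O(\delta)]$ for $J>J_c$. No interval of $J$ has an intermediate rung correlation, although all relative angles of the two chains are classically degenerate at $J=2g$.

We have not proved a gap in either phase, nor excluded further transitions on either side of $J_c$ that leave the rung correlation nearly unchanged. The constants have not been optimized, and the dimerized phase proposed for weakly coupled spin-1/2 chains lies outside the range of our results. As an uncontrolled comparison, (26) without its error term gives $J_c=2g-m$ at $S=1/2$. This is $1.363$ at $g=1$, against the exact $1.4015$. At small $g$ it is approximately $2g-g^2/\pi$, which lies between the boundaries $2g-5g^2/\pi^2$ and $2g-g^2/\pi^2$ estimated for that dimerized phase [7,8].

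---

[1] Y. Xian, Phys. Rev. B **52**, 12485 (1995); arXiv:cond-mat/9501006.

[2] M. P. Gelfand, Phys. Rev. B **43**, 8644 (1991).

[3] A. Honecker, F. Mila and M. Troyer, Eur. Phys. J. B **15**, 227 (2000).

[4] *The fate of topological frustration in quantum spin ladders and generalizations*, arXiv:2207.09549.

[5] Zheng Weihong, V. Kotov and J. Oitmaa, Phys. Rev. B **57**, 11439 (1998).

[6] E. H. Kim, Ö. Legeza and J. Sólyom, Phys. Rev. B **77**, 205121 (2008); arXiv:0712.2730.

[7] O. A. Starykh and L. Balents, Phys. Rev. Lett. **93**, 127202 (2004).

[8] T. Hikihara and O. A. Starykh, Phys. Rev. B **81**, 064432 (2010); arXiv:0912.4589.

[9] C.-M. Nedelcu, A. K. Kolezhuk and H.-J. Mikeska, arXiv:cond-mat/9910247.

[10] C. Borgs, R. Kotecký and D. Ueltschi, Commun. Math. Phys. **181**, 409 (1996); N. Datta, R. Fernández and J. Fröhlich, J. Stat. Phys. **84**, 455 (1996).

[11] M. Biskup, L. Chayes and S. Starr, Commun. Math. Phys. **269**, 611 (2007); arXiv:math-ph/0509017.

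[12] OpenAI, *The periodic spin-one Haldane gap*, preprint (2026).

[13] J. Fröhlich and E. H. Lieb, Commun. Math. Phys. **60**, 233 (1978).

[14] R. Kotecký and S. B. Shlosman, Commun. Math. Phys. **83**, 493 (1982).

[15] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).

[16] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978).

[17] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 1*, 2nd ed. (Springer, 1987), Sec. 4.3.

[18] E. F. Shender, Sov. Phys. JETP **56**, 178 (1982); C. L. Henley, Phys. Rev. Lett. **62**, 2056 (1989).

[19] A. Deleporte, *Low-energy spectrum of Toeplitz operators with a miniwell*, arXiv:1610.05902; *Quantum selection for spin systems*, arXiv:1808.00718.

[20] E. H. Lieb, Commun. Math. Phys. **31**, 327 (1973).
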